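\documentclass[oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}\newcommand{\Af}{\mathbb A_f}
\newcommand{\OO}{\mathcal O}\newcommand{\Gb}{\mathbf G}\newcommand{\Hb}{\mathbf H}
\newcommand{\Tb}{\mathbf T}\newcommand{\BB}{\mathbf B}
\newcommand{\fp}{\mathfrak p}\newcommand{\fa}{\mathfrak a}\newcommand{\fz}{\mathfrak z}
\newcommand{\rH}{\mathrm H}\newcommand{\U}{\mathrm U}\newcommand{\GL}{\mathrm{GL}}
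\newcommand{\Sh}{\mathrm{Sh}}\newcommand{\Iw}{\mathrm{Iw}}\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\Frob}{Frob}\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\Sel}{Sel}

\title{Anticyclotomic Euler systems for unitary groups at arbitrary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $n\geq1$ and let $p$ be any prime. We show that, under Siegel ordinarity and in the absence of exceptional zeros, every special cycle class for a unitary group of signature $(1,2n-1)$ over a CM field extends, up to a scalar, to an anticyclotomic Euler system with norm relations in the $p$-direction. We also show that ordinarity cannot be dropped: without the Panchishkin condition, every such Euler system of de Rham classes for an absolutely irreducible representation is torsion.
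\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When an elliptic curve is ordinary at $p$, its Euler system of Heegner points can be continued up the anticyclotomic $\ZZ_p$-extension. Graham and Shah \cite{GS} found an analogue in higher rank, using the cycles attached to
\begin{equation}\label{pair}
\U(1,n-1)\times\U(0,n)\hookrightarrow\U(1,2n-1).
\end{equation}
Their main theorem gives a split anticyclotomic Euler system over an imaginary quadratic field. It assumes that $n$ is odd, that the automorphic representation has a linear model and an absolutely irreducible Galois representation occurring in the Shimura variety, and that $p$ is an odd split prime at which the representation is unramified and Siegel ordinary. It leaves open whether a non-zero cycle class gives a non-zero Euler system.

In this paper we study what is really needed at $p$. We prove that ordinarity suffices to extend \emph{every} cycle class, at primes of any splitting type, and we prove a converse which applies to all Euler systems of de Rham classes, however they are constructed.

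Let $E/F$ be a CM extension and $n\geq1$. Let $V$ be a Hermitian space of signature $(1,2n-1)$ at one real place of $F$ and $(0,2n)$ at the others, and put $\Gb=\U(V)$. Let $\xi$ be an absolutely irreducible algebraic representation of $\mathrm{Res}_{F/\QQ}\Gb$ over a $p$-adic field. We assume that its highest weight satisfies $c_n\geq0\geq c_{n+1}$ at each embedding, as do the self-dual weights of \cite{GS}. Let $\pi$ be a cuspidal automorphic representation of $\Gb$ such that $\pi^\vee$ is cohomological for $\xi$ and the base change $\Pi$ of $\pi$ to $\GL_{2n}/E$ is cuspidal. Set
\[
W_\pi=\Hom_{\Gb(\Af)}\bigl(\pi_f^\vee,\rH^{2n-1}(\Sh_{\Gb,\overline E},\xi(n))\bigr).
\]
Write $\rho_\pi$ for the $2n$-dimensional Galois representation of weight $-1$ attached to $\Pi$. Kottwitz's conjecture predicts that this is the semisimplification of $W_\pi$. Following \cite{GS}, we call a Galois equivariant map $W_\pi\to\rho_\pi$ a \emph{modular parameterisation}.

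Each orthogonal decomposition $V=V_1\oplus V_2$, with $V_2$ totally definite of dimension $n$, gives cycles of codimension $n$ coming from $\U(V_1)$, defined over ring class fields. A \emph{special class} is a linear combination of the Abel--Jacobi images of their Hecke translates in the cohomology of $W_\pi$ (\S\ref{ss:special}). The cycles attached to \eqref{pair} are finite sums of such translates.

\begin{definition}
Let $\Sigma$ be a set of $p$-adic places of $F$, and $T$ a Galois stable lattice in a representation $W$ of $G_E$. Let $S$ be a finite set of places of $F$, containing those above $p$ and those where $E$ or $W$ ramifies. For each split prime $\ell\notin S$ choose $\lambda\mid\ell$. Let $\mathcal R$ be the set of ideals $m\mathfrak r$, with $m$ a square-free product of such $\ell$ and $\mathfrak r$ supported on $\Sigma$. A \emph{$\Sigma$-Euler system} is a collection $c_\fa\in\rH^1(E[\fa],T)$, for some $S$ and all $\fa\in\mathcal R$, such that
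\begin{equation}\label{ES}
\cores^{E[\ell\fa]}_{E[\fa]}c_{\ell\fa}=
\begin{cases}P_\lambda(\Fr_\lambda^{-1})\cdot c_\fa&\text{if }\ell\notin S\text{ and }\ell\fa\in\mathcal R,\\ c_\fa&\text{if }\ell\in\Sigma.\end{cases}
\end{equation}
Here $E[\fa]$ is the ring class field of conductor $\fa$ and $P_\lambda(X)=\det(1-\Frob_\lambda^{-1}X\mid W^*(1))$; for $W_\pi$ we use the polynomials of $\rho_\pi$. The \emph{bottom class} is $\cores^{E[1]}_Ec_1$. The system is \emph{de Rham} if all its classes lie in $\rH^1_g$ at all places above $p$.
\end{definition}

Siegel ordinarity is defined in \S\ref{s:vertical}; it allows any ramification of $\pi_\fp$. We say that $\pi$ is \emph{exceptional} at $\fp$ if $\fp$ splits in $E$ and the cuspidal support of $\pi_\fp$ contains $|\cdot|^{1/2}$ or $|\cdot|^{-1/2}$. Since $\Pi$ is tempered, this never happens when $\pi_\fp$ is unramified.

\begin{theoremx}\label{A}
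Let $n\geq1$, let $p$ be any prime, and let $\Sigma$ be a set of $p$-adic places, split or not, at which $\pi$ is Siegel ordinary and not exceptional. For every special class $z\in\rH^1(E,W_\pi)$ and every Galois stable lattice $T\subset W_\pi$, there is a de Rham $\Sigma$-Euler system for $T$ which consists of special classes and whose bottom class is $Cz$ for some constant $C\neq0$.
\end{theoremx}

Any modular parameterisation carries this to an Euler system for $\rho_\pi$. No linear model, self-duality or irreducibility is assumed.

For a de Rham representation $M$ of the Galois group of a $p$-adic field, let $M^+$ be the largest subrepresentation whose Hodge--Tate weights are all $\geq1$. Then $M$ is \emph{Panchishkin} if the weights of $M/M^+$ are all $\leq0$.

\begin{theoremx}\label{B}
Let $W$ be an absolutely irreducible geometric representation of $G_E$ with $W^c\cong W^*(1)$, whose Weil--Deligne representations are pure of weight $-1$ at all finite places. If a lattice in $W$ has a de Rham $\Sigma$-Euler system containing a non-torsion class, then $W$ is Panchishkin at every place above $\Sigma$.
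\end{theoremx}

\begin{corollaryx}\label{C}
Suppose that $\rho_\pi$ is absolutely irreducible. For each $\fp\in\Sigma$, suppose either that $\rho_\pi$ is potentially crystalline above $\fp$, or that $\fp$ splits and $\pi$ is not exceptional at $\fp$. Let $z\in\rH^1(E,\rho_\pi)$ be the image of a special class under a modular parameterisation. If $z\neq0$, the following are equivalent:
\begin{enumerate}
\item $\pi$ is Siegel ordinary at every $\fp\in\Sigma$;
\item a non-zero multiple of $z$ is the bottom class of a de Rham $\Sigma$-Euler system;
\item $\rho_\pi$ has a de Rham $\Sigma$-Euler system containing a non-torsion class.
\end{enumerate}
The implication $(3)\Rightarrow(1)$ holds whether or not such a $z$ exists.
\end{corollaryx}

Thus the ordinarity hypothesis of \cite[Theorem A]{GS} cannot be removed by any choice of algebraic cycles. This does not conflict with the signed Heegner classes at supersingular primes, which are not required to be de Rham at every layer.

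\begin{remark}
Shah \cite{Sh} and Cai--Fan--Lai \cite{CFL} have generalised the horizontal relations of \cite{GS}. The latter obtain tame Euler systems on compact Shimura varieties with no condition on $p$, and remark that the vertical relations seem to need some ordinarity. The closest result to Theorem \ref{A} is due to Disegni \cite{Di}, who uses generating series of the same cycles. He treats the minimal weight and split places $\fp$, assuming that $F\neq\QQ$ or $n=1$ and that the generating series is modular. As for Theorem \ref{B}, Loeffler and Zerbes \cite[\S7]{LoZ} observed that Berger's theorem on universal norms \cite{Be05} obstructs norm compatible geometric classes in the cyclotomic tower. That obstruction is local, and a global argument is needed to conclude that the classes vanish.
\end{remark}

\begin{remark}
We do not prove that a non-zero special class, or a non-zero modular parameterisation, exists. Through Lemma \ref{isolated} and \S\ref{ss:C}, Theorem \ref{A} and Corollary \ref{C} use the endoscopic classification for unitary groups, which rests on the work of Mok and on the twisted weighted fundamental lemma. Theorem \ref{B} is independent of it.
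\end{remark}

\subsection{Outline of the paper}
As in \cite{LSZ,GS}, we package the cycles into equivariant linear maps on $\pi_f$ (\S\ref{s:prelim}). The horizontal relations are proved in \S\ref{s:horizontal}. The vertical relations come from an open orbit on a flag variety, following Loeffler \cite{Lo}. The difficulty is that an invariant functional may be supported on the complement of this orbit, and would then be invisible to the Euler system. In \S\ref{s:vertical} we exclude this using the $p$-integrality of the cycles, and in \S\ref{s:ES} we deduce Theorem \ref{A}.

Theorem \ref{B} is proved in \S\ref{s:converse}. If the Panchishkin condition fails, the classes satisfy a local condition which is too small to be self-dual. A non-zero class then forces the dual Selmer group to have dimension at least two, whereas the horizontal relations bound it by one. The local input is proved in Appendix \ref{app}.

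\subsection{Notation and conventions}
\begin{itemize}
\item The coefficient field $\Phi$ is a finite extension of $\QQ_p$, enlarged when necessary, with ring of integers $\OO$ and absolute value $|\cdot|_p$. We fix $\overline\Phi\cong\mathbb C$. The cyclotomic character has Hodge--Tate weight $1$.
\item $\Af$ denotes the finite adeles of $F$, and $c$ is a complex conjugation. We write $g^c=cgc^{-1}$. The elements $\Frob_\lambda$ and $\Fr_\lambda$ are arithmetic Frobenii.
\item Haar measures take rational values, and $e_U$ denotes averaging over a compact group $U$.
\item \'Etale cohomology is continuous cohomology. Unlike \cite{GS}, we use the Shimura varieties of unitary groups, not of similitude groups.
\end{itemize}

\section{Preliminaries: special classes}\label{s:prelim}

\subsection{The groups}
Fix $V=V_1\oplus V_2$ as above, and put $\Hb=\U(V_1)$ and $\Tb=\U(1)$. For neat levels, the Shimura varieties $\Sh_\Hb(U)$ and $\Sh_\Gb(K)$ are smooth over $E$, of dimensions $n-1$ and $2n-1$. The determinant maps them to $\Sh_\Tb$, on which $G_E$ acts by translation through a surjection
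\[
\kappa\colon G_E\to\Tb(F)\backslash\Tb(\Af).
\]
For an open subgroup $D\subset\Tb(\Af)$, let $E(D)$ be the extension with group $\Tb(F)\backslash\Tb(\Af)/D$. Then $E[\fa]=E(D[\fa])$, where $D[\fa]$ is the image of $((\OO_F+\fa\OO_E)\otimes\widehat\ZZ)^\times$ under $s\mapsto s/\bar s$.

Let $\ell$ be a split prime of norm $q$, and $\lambda\mid\ell$. Of the two identifications $\Gb(F_\ell)=\GL_{2n}(F_\ell)$, we use the one for which $\kappa(\Frob_\lambda)$ is represented by a uniformiser. Let $\beta_1,\dots,\beta_{2n}$ be the Satake parameters of $\pi_\ell$. We normalise $\rho_\pi$ so that $\Frob_\lambda$ has eigenvalues $q^{1/2}\beta_i$. Thus
\begin{equation}\label{P}
P_\lambda(X)=\prod_i(1-q^{-1/2}\beta_iX).
\end{equation}
By \cite{CH,Ca}, $\Pi$ is tempered, and $\rho_\pi$ is geometric, satisfies $\rho_\pi^c\cong\rho_\pi^*(1)$, is pure of weight $-1$ and satisfies local--global compatibility at all finite places.

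\begin{lemma}\label{isolated}
Let $K$ be neat, and let $\mathbb T$ be the spherical Hecke algebra over $\OO$ away from any sufficiently large finite set of places. The generalised eigenspace of $\mathbb T$ on $\rH^*(\Sh_\Gb(K)_{\overline E},\xi)$ attached to $\pi^\vee$ consists of cuspidal classes of degree $2n-1$.
\end{lemma}
\begin{proof}
We use two facts from \cite[Theorems 2.1 and 2.6]{CZ}. Discrete automorphic representations of unitary groups have isobaric weak base changes; and if the base change is cuspidal, the local components lie in the corresponding $L$-packets.

By \cite{Fr}, the cohomology is computed by automorphic forms. A proper Levi subgroup of $\Gb$ has a factor $\mathrm{Res}_{E/F}\GL_1$. So the base change of a non-cuspidal eigensystem has a summand of rank one, and differs from $\Pi^\vee$ by \cite{JS}. A cuspidal representation with base change $\Pi^\vee$ is tempered at infinity, and so contributes only to the middle degree \cite[III.5.1]{BW}.
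\end{proof}

Consequently $\pi_f^\vee\otimes W_\pi$ is a direct summand of $\rH^{2n-1}(\Sh_{\Gb,\overline E},\xi(n))$, contained in the interior cohomology. The sheaf $\xi$ is pure of weight zero \cite[\S5.6]{Pi}, so by Deligne's theorem $W_\pi$ is pure of weight $-1$ at almost all places.

\subsection{The Abel--Jacobi functionals}\label{ss:special}
Fix a lattice $T\subset W_\pi$, a norm on $\xi$, and a non-zero vector $e\in\xi^\Hb$. Such a vector exists by our condition on the weight and the Gelfand--Tsetlin rule. A class is called \emph{integral} if it comes from the cohomology of $T$.

\begin{proposition}\label{Z}
The cycles $\Sh_\Hb(U)$ with coefficient $e$ define linear maps $Z_D\colon\pi_f\to\rH^1(E(D),W_\pi)$, for all open $D\subset\Tb(\Af)$, with the following properties.
\begin{enumerate}
\item If $D'\subset D$, then $\cores\circ Z_{D'}=Z_D$.
\item If $h\in\Hb(\Af)$ and $\kappa(\sigma)=\det h$, then $Z_D(hv)=\sigma Z_D(v)$.
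\item For $K$ neat and $v\in\pi_f^K$ there is $C\neq0$ such that $Ca\vol(U)^{-1}Z_D(gv)$ is integral for all $D$, all $g\in\Gb(\Af)$, all compact open $U\subset\Hb(\Af)\cap gKg^{-1}$ with $\det U\subset D$, and all $a\in\Phi$ with $\|ag_p^{-1}e\|\leq1$.
\item The values of $Z_D$ lie in $\rH^1_g$ at the places above $p$.
\end{enumerate}
\end{proposition}
\begin{proof}
Given $v$, choose a neat $K$ fixing it and $U\subset K$ with $\det U\subset D$. Push $e$ forward along
\[
\Sh_\Hb(U)\to\Sh_\Gb(K)\times_E\operatorname{Spec}E(D),
\]
where the second component is the determinant (see \cite[\S4.4, Appendix A]{GS}). By Lemma \ref{isolated}, some $t\in\mathbb T$ kills the geometric cohomology in degree $2n$ and acts on $\pi^\vee$ by a scalar $t_\pi\neq0$. Apply $t/t_\pi$, then the Abel--Jacobi map, then the projection $\vol(K)^{-1}\langle-,v\rangle$ to $W_\pi$, and multiply by $\vol(U)$. This defines $Z_D(v)$.

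The result is independent of $t$ because $\mathbb T$ is commutative. It is independent of $K$ because the projections are compatible with pushforward. It is independent of $U$ because $\Sh_\Hb(U')\to\Sh_\Hb(U)$ has degree $[U:U']$. Part (1) is the transitivity of pushforward. For (2), note that translation by $h$ and conjugation by $\sigma$ both carry the fibre of the determinant over $1$ to the fibre over $\det h$.

For (3), we may assume that the unit ball $\xi^\circ$ is $K$-stable and that $t$ kills the finitely generated module $\rH^{2n}(\Sh_\Gb(K)_{\overline E},\xi^\circ)$. Compute $Z_D(gv)$ at level $gKg^{-1}$ and translate by $g$ to level $K$. Then $ae$ is a section of the pullback of $\xi^\circ$, so its pushforward is integral. The only remaining denominators come from $t_\pi$ and the fixed projection to $W_\pi$.

For (4), the extension given by the Abel--Jacobi map is obtained by pullback from the cohomology of the complement of the support of the cycle \cite[\S9]{Ja}. This cohomology is de Rham: the local system $\xi$ is de Rham \cite[Theorem 1.2]{LZ}, and so is the cohomology of any de Rham local system on a smooth algebraic variety \cite[Theorem 1.1]{DLLZ}.
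\end{proof}

The \emph{special classes} over $E(D)$ are the sums of values of the maps $Z_D$, as $V_2$ and $e$ vary.

\section{Horizontal norm relations}\label{s:horizontal}

We need the analogue of \cite[Theorem 7.1]{GS} for the smaller group $\Hb$. As in \cite{Sh,CFL}, it comes down to a congruence modulo $q-1$, which we prove by counting fixed points.

In this section $k$ is a local field with ring of integers $O$, uniformiser $\varpi$ and residue field $\mathbb F_q$. Let $V=V_1\oplus V_2$ be a sum of two $n$-dimensional $k$-vector spaces, and $\Lambda_0$ the sum of a lattice in each. Put $G=\GL(V)$ and $H=\GL(V_1)$. Let $H^0$ and $H^1$ be the subgroups of $H$ with determinant in $O^\times$ and $1+\varpi O$ respectively, and fix $h_0\in H$ of determinant $\varpi$. A subscript $\Lambda$ denotes a stabiliser, and we normalise $\vol(H_{\Lambda_0})=1$.

Write $\Lambda\subset_i\Lambda'$ if $\Lambda'/\Lambda\cong\mathbb F_q^i$. For a vector $v$ fixed by $G_{\Lambda_0}$, put $[g\Lambda_0]v=gv$ and $T_iv=\sum_{\Lambda\subset_i\Lambda_0}[\Lambda]v$. Finally, set $\epsilon_i=(-1)^iq^{-i(2n+1-i)/2}\in\ZZ[1/q]$.

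\begin{proposition}\label{tame}
There is a finite sum $\phi=\sum b_\Lambda[\Lambda]$ such that $b_\Lambda\vol(H^1_\Lambda)\in\ZZ[1/q]$ for all $\Lambda$, and
\[
\fz(\phi v)=\sum_{i=0}^{2n}\epsilon_i\,\fz(h_0^{-i}T_iv)
\]
for every spherical vector $v$ in a representation of $G$ and every $H^0$-invariant linear map $\fz$.
\end{proposition}
\begin{proof}
Start with $\sum_i\epsilon_i\sum_{\Lambda\subset_i\Lambda_0}[h_0^{-i}\Lambda]$, and replace each lattice by a chosen representative of its $H^0$-orbit. The resulting $\phi$ satisfies the displayed identity. Every representative $\Lambda$ has the same volume as $\Lambda_0$, so $b_\Lambda=\sum_i\epsilon_i\#\{\Lambda'\in H\Lambda:\Lambda'\subset_i\Lambda_0\}$. Computing the volume of $\{h\in H:h\Lambda\subset_i\Lambda_0\}$ in two ways gives
\begin{equation}\label{count}
b_\Lambda\vol(H_\Lambda)=\sum_i\epsilon_i\,\#\mathcal X_i,\qquad\mathcal X_i=\{\Lambda'\in H\Lambda_0:\Lambda\subset_i\Lambda'\}.
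\end{equation}

Let $\Lambda^1$ be the projection of $\Lambda$ to $V_1$. Every $h\in H_\Lambda$ satisfies $(h-1)\Lambda^1\subset\Lambda\cap V_1$. If $\Lambda\cap V_1\subset\varpi\Lambda^1$, then $H_\Lambda=H^1_\Lambda$ and we are done.

Otherwise we show that $q-1$ divides \eqref{count}. There are a vector $w\in\Lambda\cap V_1$ and a linear form $f$ vanishing on $V_2$ with $f(w)=1$ and $f(\Lambda)=O$. Let $h(a)\in H$ act by $a$ on $w$ and trivially on $\ker f$. Then $h(O^\times)$ stabilises $\Lambda$ and acts on each $\mathcal X_i$ through $\mathbb F_q^\times$. A subspace of $\varpi^{-1}\Lambda/\Lambda$ stable under one $h(a)$ with $a\not\equiv1$ is a sum of eigenspaces. So the action is free away from its fixed points, which have the form $Ow\oplus\Lambda''$ or $\varpi^{-1}Ow\oplus\Lambda''$ with $\Lambda''\subset\ker f$. The element $h(\varpi)$ matches these two kinds, changing $i$ by one. Since $\epsilon_i\equiv(-1)^i$ modulo $q-1$, their contributions cancel.
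\end{proof}

\section{Vertical norm relations}\label{s:vertical}

\subsection{Group theoretic set-up}
Fix $\fp\mid p$. Put $k=F_\fp$, with $O,\varpi,q$ as before, and $G=\Gb(k)$, $H=\Hb(k)$. We drop the subscript $\fp$ from $V$, $V_i$ and $\pi$. Let $\mathcal F$ be the space of Lagrangians in $V$. If $\fp$ splits, we view $V$ as a $2n$-dimensional $k$-vector space, so that $G=\GL(V)$ and $\mathcal F$ is the Grassmannian of $n$-planes.

Suppose that $\mathcal F\neq\varnothing$. Choose complementary $L,L'\in\mathcal F$, with stabilisers $\overline Q=M\overline N$ and $Q=MN$. Let $\tau\in M$ act by $\varpi^{-1}$ on $L$ and by $\varpi$ on $L'$. The groups $N$ and $\overline N$ are $k$-vector spaces of dimension $n^2$, on which $\tau$ acts by $\varpi^2$ and $\varpi^{-2}$. Let $\mu$ be an eigenvalue of $\tau$ on $\xi$ of least absolute value, so that the powers of $\mu\tau^{-1}$ are bounded on $\xi$. We consider compact open subgroups with an Iwahori decomposition $K=\overline N_0M_0N_0$ in which $N_0$ and $\overline N_0$ are $O$-lattices.

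\begin{definition}
We say that $\pi$ is \emph{Siegel ordinary} at $\fp$ if $\mathcal F\neq\varnothing$ and, for some such $K$, the operator $\mu[K\tau K]=\mu q^{2n^2}e_{N_0}\tau$ has a unit eigenvalue on $\pi^K$.
\end{definition}

This is independent of $(L,L')$, and is implied by the condition of \cite{GS}. Assume that it holds, and write the unit eigenvalue as $\mu q^{2n^2}b$. An \emph{ordinary pair} is any pair $(K,v)$ with $K$ as above, $v\in\pi^K$ and $e_{N_0}\tau v=bv$. We put
\[
K_r=\tau^rK\tau^{-r},\qquad N_r=\tau^rN_0\tau^{-r},\qquad v_r=b^{-r}\tau^rv .
\]
Then $(K_r,v_r)$ is an ordinary pair, and $v_r=e_{K_r}v_{r+1}$ because $\overline Q\cap K_r\subset K_{r+1}$.

Let $\mathcal F^\circ$ be the open set of Lagrangians meeting both $V_1$ and $V_2$ trivially. These are the graphs of anti-isometries $V_2\to V_1$, or of isomorphisms if $\fp$ splits. They exist by Witt cancellation, and $H$ permutes them simply transitively. We choose $L\in\mathcal F^\circ$, and call an ordinary pair \emph{deep} if $K=(H\cap K)(\overline Q\cap K)$.

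\begin{lemma}\label{deep}
For any ordinary pair, $(K_r,v_r)$ is deep for $r\gg0$. If $(K,v)$ is deep, the groups $U_r=H\cap K_r$ decrease to $\{1\}$, and for all $r\geq0$ we have
\[
[U_r:U_{r+1}]=q^{2n^2},\qquad v_r=e_{U_r}v_{r+1}.
\]
\end{lemma}
\begin{proof}
Multiplication $H\times\overline Q\to G$ is an open embedding. So $H\cdot(\overline Q\cap K)$ contains $N_r$ for $r\gg0$, and for all $r\geq0$ in the deep case. For such $r$,
\[
K_r=N_r(\overline Q\cap K_r)=U_r(\overline Q\cap K_r),\qquad U_r=\{h\in H:hL\in N_rL\}.
\]
Hence $K_r\cap K_{r+1}=N_{r+1}(\overline Q\cap K_r)=U_{r+1}(\overline Q\cap K_r)$, and all the assertions follow.
\end{proof}

\subsection{Integral functionals and the open orbit}

\begin{proposition}\label{key}
Suppose that $\pi$ is Siegel ordinary and not exceptional at $\fp$. Let $\fz\colon\pi\to\Phi$ be $H$-invariant. Assume that for every ordinary pair $(K,v)$ there is a constant $C$ with
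\begin{equation}\label{bound}
|\fz(yv)|_p\leq C\,|\vol(H\cap yKy^{-1})|_p\,\|y^{-1}e\|\qquad\text{for all }y\in G.
\end{equation}
If $\fz(v)=0$ for all deep pairs $(K,v)$, then $\fz=0$.
\end{proposition}
\begin{proof}
\textit{Step 1: passage to the flag variety.} Let $\sigma$ be the $b$-eigenspace of $\tau$ in the unnormalised Jacquet module $\pi_N$, and let $\delta$ be the modulus character of $Q$. Let $I$ be the space of smooth $f\colon G\to\sigma$ with $f(g\bar nm)=\delta(m)m^{-1}f(g)$. We view its elements as sections over $\mathcal F=G/\overline Q$, with $G$ acting by left translation. For an ordinary pair, let $f_{K,v}$ be the $K$-invariant section supported on $N_0L$ with $f_{K,v}(1)=\vol(N_0)^{-1}\bar v$.

Recall from \cite[\S\S4.1--4.2]{Cas} that the part of $\pi^K$ on which $e_{N_0}\tau$ is invertible maps isomorphically to $\pi_N^{M_0}$. Moreover, there is an $M$-invariant pairing between $\pi_N$ and $(\pi^\vee)_{\overline N}$ with $\langle\tau^r\bar v,\bar v'\rangle=\langle\tau^rv,v'\rangle$ for $r\gg0$. Define a $G$-equivariant map $J\colon I\to\pi$ by
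\[
\langle Jf,v'\rangle=\int_N\bigl\langle f(x),\overline{x^{-1}v'}\bigr\rangle\,dx .
\]
With $v''=e_{N_0}v'$ and $r\gg0$, we get $\langle Jf_{K,v},v'\rangle=\langle\bar v,\bar v''\rangle=\langle v_r,v''\rangle=\langle v,v'\rangle$. Thus $Jf_{K,v}=v$.

\smallskip
\textit{Step 2: the open orbit.} The sections supported on $\mathcal F^\circ$ form $C_c^\infty(H)\otimes\sigma$, whose $H$-coinvariants are $\sigma$. For a deep pair, $f_{K,v}$ maps to a non-zero multiple of $\bar v$. By Lemma \ref{deep}, every element of $\sigma$ is such a $\bar v$. So $\fz\circ J$ kills the sections supported on $\mathcal F^\circ$.

\smallskip
\textit{Step 3.} We claim that $\fz\circ J$ kills the sections supported outside
\[
\mathcal B=\{X\in\mathcal F:X\cap V_1\neq0\text{ and }X\cap V_2\neq0\}.
\]
If $\fp$ does not split, $X\cap V_1$ and $X\cap V_2$ have the same dimension, so this is Step 2.

If $\fp$ splits, $\mathcal F-\mathcal B$ is the union of the cells $\{X\cap V_2=0\}$ and $\{X\cap V_1=0\}$. The first is $\Hom(V_1,V_2)$. On its sections, $H$ acts by
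\[
(hf)(x)=|\det h|^{n/2}\sigma^\natural(h,1)f(xh),
\]
where $\sigma^\natural=\sigma\delta^{-1/2}$ is transported to $\GL(V_1)\times\GL(V_2)$. Suppose that $\fz\circ J$ is non-zero on this cell. By Step 2 and the localisation principle \cite[Theorem 6.9]{BZ}, the orbit of some $x$ with kernel $Y$ of dimension $a\geq1$ carries a non-zero invariant functional. The stabiliser of $x$ is $\GL(Y)\ltimes\Hom(V_1/Y,Y)$, with modulus $|\det|^{n-a}$. By Frobenius reciprocity, the normalised Jacquet module of $\sigma^\natural$ along $\Hom(V_1/Y,Y)$ has a quotient on which $\GL(Y)$ acts by
\[
|\det|^{(n-a)-n/2-(n-a)/2}=|\det|^{-a/2}.
\]
Then $|\cdot|^{-1/2}$ occurs in the cuspidal support of $\pi$, contrary to assumption. The automorphism $g\mapsto{}^tg^{-1}$ preserves $H$, exchanges the two cells and replaces $\pi$ by $\pi^\vee$. So a contribution from the second cell would force $|\cdot|^{1/2}$ to occur. This proves the claim.

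\smallskip
\textit{Step 4: the $p$-adic estimate.} Let $(K,v)$ be an ordinary pair with $v\neq0$, and let $g\in G$. Since $\pi$ is irreducible, it suffices to prove $\fz(gv)=0$. For every $r\geq0$,
\[
\fz(gv)=(q^{2n^2}b)^{-r}\sum_{x\in N_0/N_r}\fz(gx\tau^rv).
\]
Put $y=gx\tau^r$ and $K_y=yKy^{-1}$. The cosets $yK$ fill out $gK\tau^rK$, so they are permuted by $U=H\cap gKg^{-1}$. The orbit of $yK$ contributes $(q^{2n^2}b)^{-r}[U:U\cap K_y]\,\fz(yv)$. Now $|q^{2n^2}b|_p^{-1}=|\mu|_p$, and $\|\mu^ry^{-1}e\|$ is bounded. By \eqref{bound}, this contribution has absolute value at most
\begin{equation}\label{index}
C'\,\bigl|[H\cap K_y:U\cap K_y]\bigr|_p,
\end{equation}
with $C'$ independent of $r$ and $x$.

The section $yf_{K,v}$ has support $gxN_rL$. By Step 3 we may discard the terms for which this misses $\mathcal B$. For the others, choose the representative $x$ so that $X=gxL\in\mathcal B$. Then $H$ contains a line $R$ of the $k$-vector space $gx\overline N(gx)^{-1}$. Indeed, take $0\neq w\in X\cap V_1$. In the non-split case, use the transvections $s\mapsto s+a\langle s,w\rangle w$ with $\bar a=-a$. In the split case, use $s\mapsto s+af(s)w$, where $f$ is a non-zero form vanishing on $X+V_2$.

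As $gKg^{-1}=gxK(gx)^{-1}$, we have $R\cap K_y=\varpi^{-2r}(R\cap U)$. The index in \eqref{index} is therefore at least $q^{2r}$. Its prime-to-$p$ part divides the index of an open pro-$p$ subgroup of $K$. So \eqref{index} tends to zero uniformly in $x$, and $\fz(gv)=0$ by the ultrametric inequality.
\end{proof}

\section{The anticyclotomic Euler system}\label{s:ES}

\begin{proof}[Proof of Theorem \ref{A}]
Euler systems can be scaled, and added after enlarging $S$. So we may assume that $z=Z(v)$, where $Z=Z_{\Tb(\Af)}$ is attached to a single pair $(V_2,e)$.

\smallskip
\textit{Step 1: reduction to deep vectors.} By purity, all classes in $\rH^1(E,T)$ are unramified outside a fixed finite set. Hence this module is finitely generated, and any linear form $\psi$ on $\rH^1(E,W_\pi)$ is bounded on integral classes. Suppose that $\psi\circ Z$ kills the pure tensors whose components at all $\fp\in\Sigma$ belong to deep pairs. If we fix all components but the one at $\fp$, we obtain a functional on $\pi_\fp$ which satisfies \eqref{bound}, by Proposition \ref{Z}(3). Applying Proposition \ref{key} at the places of $\Sigma$ in turn gives $\psi\circ Z=0$. So the images of these pure tensors span $Z(\pi_f)$, and we may assume that $v$ is one of them.

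\smallskip
\textit{Step 2: the classes.} Choose a neat level $K=\prod K_w$ fixing $v$, with $(K_\fp,v_\fp)$ deep for $\fp\in\Sigma$. Choose $S$ so that, for $w\notin S$, the group $K_w$ is the stabiliser of a self-dual lattice compatible with $V_1\oplus V_2$, and $\vol(\Hb(F_w)\cap K_w)=1$. Let $v_r$ be obtained from $v$ by replacing each $v_\fp$ by $(v_\fp)_r$. For $\fa=m\mathfrak r\in\mathcal R$ put
\[
z_\fa=Z_{D[\fa]}\Bigl(\prod_{\ell\mid m}\phi_\ell\cdot v_r\Bigr),
\]
where $\phi_\ell$ is given by Proposition \ref{tame}. By Lemma \ref{deep} and Proposition \ref{Z}(2), this is independent of $r$ once $\det U_r\subset D[\fa]$ at each $\fp\in\Sigma$. We always take $r$ this large.

The relations \eqref{ES} at $\Sigma$ now follow from Proposition \ref{Z}(1), and the bottom class is $Z(v_r)=Z(v)=z$. For a split prime $\ell\notin S$ not dividing $m$, the map $Z_{D[\fa]}$ is $H^0$-invariant and turns $h_0$ into $\Fr_\lambda$. The eigenvalue of $T_i$ is $q^{i(2n-i)/2}$ times the $i$-th elementary symmetric function of the $\beta_j$. So Proposition \ref{tame} and \eqref{P} give $\cores z_{\ell\fa}=P_\lambda(\Fr_\lambda^{-1})z_\fa$.

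\smallskip
\textit{Step 3: integrality.} Expand the $\phi_\ell$, and apply Proposition \ref{Z}(3) to each term. We take $a$ to be a fixed multiple of $\prod_\fp\mu_\fp^r$. For the components of $U$ we take $H^1_\Lambda$ at $\ell\mid m$, the group $U_r$ at $\fp\in\Sigma$, a fixed small subgroup at $S-\Sigma$, and $\Hb(F_w)\cap K_w$ elsewhere. The numbers $b_\Lambda\vol(H^1_\Lambda)$ are $p$-integral. By Lemma \ref{deep},
\[
b^{-r}\mu^{-r}\vol(U_r)=(\mu q^{2n^2}b)^{-r}\vol(U_0)
\]
has constant absolute value. Hence there is $C_1\neq0$, independent of $\fa$, such that $C_1z_\fa$ lifts to a class $c'_\fa\in\rH^1(E[\fa],T)$.

These lifts satisfy \eqref{ES} up to torsion. Choose an inert place $w\notin S$ at which $W_\pi$ is pure. It splits completely in every $E[\fa]$. So $C_2=\det(1-\Frob_w\mid T)\neq0$ kills $\rH^0(E[\fa],W_\pi/T)$, and hence the torsion in $\rH^1(E[\fa],T)$. The classes $c_\fa=C_2c'_\fa$ have all the required properties.
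\end{proof}

\section{The necessity of ordinarity}\label{s:converse}

\subsection{Proof of Theorem \ref{B}}
For a character $\chi$ of $\Gal(E[\fa]/E)$, let $c_\fa(\chi)\in\rH^1(E,T\otimes\chi)$ be the $\chi$-component of $c_\fa$. Fix $\fa$ and $\chi_0$ with $c_\fa(\chi_0)$ non-torsion, and fix $\fp\in\Sigma$. Choose a quotient $\Gamma\cong\ZZ_p$ of $\Gal(E[\fp^\infty]/E)$. Complex conjugation acts on $\Gamma$ by $-1$, so every place above $\fp$ is infinitely ramified in it.

Let $S'$ be a finite set containing $S$ and the divisors of $\fa$, such that $\Tb(\Af)=\Tb(F)\Tb(F_{S'})D[1]$. Let $Y\subset\Tb(F)$ be the finitely generated group of $S'$-units, and put $\Omega=E(\mu_{p^\infty},Y^{1/p^\infty})$. Some $\gamma_0\in G_\Omega$ has non-trivial image in $\Gamma$. Indeed, $\Gal(\Omega/E(\mu_{p^\infty}))$ embeds in a power of $\ZZ_p(1)$. So the only $\ZZ_p$-quotient of $\Gal(\Omega/E)$ is the cyclotomic one, on which $c$ acts trivially.

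Purity has the following consequences for any twist $W'$ of $W$ by a ring class character. All local $\rH^0$ vanish, $\rH^1(E_u,W')=0$ for $u\nmid p$, and $\rH^1_g=\rH^1_f$ for $u\mid p$. Also, integral classes are unramified at every $u\nmid p$ where $W'$ is unramified.

\smallskip
\textit{Step 1: choice of a twist.} Let $\psi$ be a character of $\Gamma$ of finite order. Put $\chi=\chi_0\psi$ and $W'=W\otimes\chi$, with lattice $T'$, and let $x=c_{\fa\fp^r}(\chi)$ for $r\gg0$. For all but finitely many $\psi$:
\begin{enumerate}
\item[(i)] $x$ is non-torsion;
\item[(ii)] $W'\not\cong W'^*(1)$;
\item[(iii)] $\gamma_0$ has no non-zero fixed vector in $W'$;
\item[(iv)] for $u\mid\fp$, neither $\Phi$ nor $\Phi(1)$ is a subquotient of $W'|_{G_{E_u}}$.
\end{enumerate}
For (i), the $c_{\fa\fp^r}$ define a class in the Iwasawa cohomology of $T\otimes\chi_0$ along $\Gamma$. Its bottom class is non-torsion and $\rH^0(E,W\otimes\chi_0)=0$, so it is not torsion over the Iwasawa algebra (Remark \ref{torsion}). Hence almost all its specialisations are non-zero. For (ii), compare determinants. Conditions (iii) and (iv) hold because $\gamma_0$ and inertia have infinite image in $\Gamma$. Fix such a $\psi$, and replace $\fa$ by $\fa\fp^r$.

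\smallskip
\textit{Step 2: local conditions.} For $u\mid\fp$, let $\mathcal L_u$ be the image of $\rH^1(E_u,W'^+)$ in $\rH^1(E_u,W')$. At the other places put $\mathcal L_u=\rH^1_f$. Let $\Sel$ be the resulting Selmer group, and $\Sel^*\subset\rH^1(E,W'^*(1))$ the dual Selmer group. By (iv) and Theorem \ref{norms}, the localisation at $u\mid\fp$ of any class $c_{\mathfrak b}(\chi')$ lies in $\mathcal L_u$, provided $\chi'=\chi$ on $G_{E_u}$. In particular $x\in\Sel$.

Let $t_u$ be the number of Hodge--Tate weights $\geq1$ of $W'$ at $u\mid p$, counted over all embeddings of $E_u$. Then $\dim\rH^1_f(E_u,W')=t_u$, and $\sum_{u\mid p}t_u=[F:\QQ]\dim W$ by conjugate self-duality. For $u\mid\fp$, condition (iv) gives $\dim\mathcal L_u=[E_u:\QQ_p]\dim W'^+\leq t_u$, with equality exactly when $W$ is Panchishkin at $u$. The Greenberg--Wiles formula \cite[(8.7.9)]{NSW} therefore reads
\[
\dim\Sel^*-\dim\Sel=\sum_{u\mid\fp}(t_u-\dim\mathcal L_u).
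\]
As $\Sel\neq0$, it suffices to prove that $\dim\Sel^*\leq1$.

\smallskip
\textit{Step 3: a reciprocity law.} We use a tame version of the description of heights by Bockstein maps (compare \cite[Chapter 11]{Ne}). Let $y\in\Sel^*$, and represent $x$ and $y$ by cocycles on $G_{E,S'}$. All local invariants of $x\cup y$ vanish, so $x\cup y=dz$ for a continuous cochain $z\colon G_{E,S'}\to\Phi(1)$. For $g$ without fixed vectors in $W'$, put
\[
\Theta(g)=z(g)-\bigl\langle(g-1)^{-1}x(g),y(g)\bigr\rangle .
\]
We claim that
\begin{equation}\label{rec}
\Theta(\gamma)+\Theta(\gamma^c)=0\qquad\text{for all }\gamma\in G_\Omega\text{ without fixed vectors in }W'.
\end{equation}
Since $W'^c\cong W'^*(1)$ and $\gamma$ fixes $\mu_{p^\infty}$, neither $\gamma$ nor $\gamma^c$ has fixed vectors in $W'$ or $W'^*(1)$. After scaling $y$, $z$ and the Euler system, we may assume that $x,y,z$ are integral, and that so are $(g-1)^{-1}x(g)$ and $(g-1)^{-1}y(g)$ for $g$ near $\gamma$ or $\gamma^c$.

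Fix $k\geq1$. By Chebotarev's theorem, there is a split prime $\ell=\lambda\bar\lambda\notin S'$ with Frobenius elements $\varphi,\varphi^c$ as close as we like to $\gamma,\gamma^c$. In particular we may assume that $\lambda$ splits in $E(\mu_{p^k},Y^{1/p^k})$. The quotient of $\Gal(E[\ell]/E)$ by the decomposition groups above $S'$ is $(\OO_E/\lambda)^\times/Y$. So there is a homomorphism
\[
\eta\colon\Gal(E[\ell]/E)\to\Delta=\ZZ/p^k
\]
which vanishes on these decomposition groups and is surjective on inertia at $\lambda$ and at $\bar\lambda$.

By Shapiro's lemma, $c_{\ell\fa}$ gives a class in $\rH^1(E,T'\otimes\OO[\Delta])$. At $u$ above $S'$, its localisation lies in $\rH^1(E_u,T')\otimes\OO[\Delta]$. Every coefficient maps into $\mathcal L_u$, by Step 2 applied to the characters of $\Delta$. Its augmentation is $ax$, where $a$ is $\det(1-q^{-1}\varphi\mid W')$ or $\det(1-q^{-1}\varphi^c\mid W')$, and $q$ is the norm of $\ell$. The valuation of $a$ stays bounded as $\varphi\to\gamma$.

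Map $\OO[\Delta]$ to $(\OO/p^k)[\varepsilon]/(\varepsilon^2)$ by $[i]\mapsto1+i\varepsilon$. We obtain a cocycle $ax+\varepsilon x'$, so that $dx'=-a\,\eta\cup x$. Hence
\[
\omega=x'\cup y-a\,\eta\cup z
\]
is a $2$-cocycle with values in $(\OO/p^k)(1)$, and its local invariants sum to zero. Away from $S'$ and $\ell$ it is unramified, so the invariants vanish. Above $S'$ we have $\eta=0$, and $x'$ is the reduction of an integral class mapping into $\mathcal L_u$. So the invariants vanish there too.

At $\lambda$, both $x$ and $y$ are integral coboundaries, and $x=dw$ with $w=(\varphi-1)^{-1}x(\varphi)$. We can write
\[
\omega=(x'-a\,\eta\cup w)\cup y-a\,\eta\cup(z-w\cup y).
\]
Both brackets are cocycles, so the first term is a coboundary. The second bracket is unramified, with value $\Theta(\varphi)$ at $\varphi$. Up to a universal sign, the invariant is therefore $a\,\eta(\iota)\Theta(\varphi)$, where $\iota$ is an element of inertia mapping to a fixed generator of $\ZZ_p(1)$. At $\bar\lambda$ the corresponding element is $(\iota^c)^{-1}$, on which $\eta$ takes the same value. Thus $a(\Theta(\varphi)+\Theta(\varphi^c))\equiv0$ modulo $p^k$. Letting $k\to\infty$ and $\varphi\to\gamma$ proves \eqref{rec}.

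\smallskip
\textit{Step 4: commutators.} Let $\mathcal K\subset G_{E,S'}$ be the kernel of the action on $W'\oplus\Phi(1)$; it is stable under $c$. For $g,h\in\mathcal K$, the commutator $s=(hg)^{-1}gh$ fixes $\Omega$. We have $x(s)=0$, $y(s)=0$ and $z(s)=-B(g,h)$, where
\[
B(g,h)=\langle x(g),y(h)\rangle-\langle x(h),y(g)\rangle .
\]
Comparing \eqref{rec} for $\gamma_0$ and $\gamma_0s$ gives
\begin{equation}\label{Bzero}
B(g,h)+B(g^c,h^c)=0\qquad\text{for all }g,h\in\mathcal K.
\end{equation}
View $x^c\colon g\mapsto x(g^c)$ as a class for $W'^*(1)$, and $y^c$ as a class for $W'$. Suppose that $y$ is not a multiple of $x^c$. Then $y,x^c$ are linearly independent, and so are $x,y^c$.

They remain so on $\mathcal K$. Indeed, the Lie algebra of $G_{E,S'}/\mathcal K$ is reductive and acts semisimply on $W'$ and $W'^*(1)$, with no invariants by purity. So its first cohomology in these modules vanishes, and hence so does that of the group. By (ii) and absolute irreducibility, the image of
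\[
(x,y^c,y,x^c)\colon\mathcal K\to W'^{\oplus2}\oplus W'^*(1)^{\oplus2}
\]
spans the target. But the left side of \eqref{Bzero} is the pullback of a non-zero bilinear form on the target. This contradiction shows that $\Sel^*\subset\Phi x^c$, and proves Theorem \ref{B}.\qed

\subsection{Proof of Corollary \ref{C}}\label{ss:C}
If $\fp$ splits and $\rho_\pi$ is potentially crystalline above it, then $\pi_\fp$ has unitary cuspidal support and is not exceptional. So $(1)\Rightarrow(2)$ follows from Theorem \ref{A}, and $(2)\Rightarrow(3)$ is clear.

Assume (3), and let $\fp\in\Sigma$. By Theorem \ref{B}, $\rho_\pi$ is Panchishkin at each $u\mid\fp$. At each embedding its Hodge--Tate weights are $i-n-c_i$ for $1\leq i\leq2n$, and these are positive exactly when $i>n$. So $\rho_\pi^+$ has dimension $n$. We apply weak admissibility to $\rho_\pi^+$ and $\rho_\pi/\rho_\pi^+$. It shows that the parameter of $\Pi_u$ has $n$ Frobenius eigenvalues of negative valuation and $n$ of positive valuation. Let $\phi_u$ be the representation of the Weil group formed by the first $n$. Equality of the Newton and Hodge numbers says that
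\[
\mu\,q^{n^2}\prod_{u\mid\fp}\det\phi_u(\varpi)\quad\text{is a unit}.
\]
Here $\mu=\prod_{\jmath}\jmath(\varpi)^{c_1+\dots+c_n-c_{n+1}-\dots-c_{2n}}$, where $\jmath$ runs over the embeddings of $F_\fp$ and the $c_i$ are the weights at $\jmath$. This is the $\mu$ of \S\ref{s:vertical}. Since $\delta^{1/2}(\tau)=q^{-n^2}$, it suffices to show that $Q$ exists and that the normalised Jacquet module of $\pi_\fp$ has a constituent whose cuspidal support is given by $(\phi_u)_u$.

If $\fp$ splits, $\pi_\fp$ is a product of discrete series attached to segments. Cut each segment where the valuation changes sign. The geometric lemma and \cite[Proposition 9.5]{Ze} give the required constituent, since the larger powers of $|\cdot|$ go into the first block and have the smaller valuation at $\varpi$.

If $\fp$ does not split, there is no monodromy, and the parameter of $\pi_\fp$ is $\phi_u\oplus\phi_u^{c,\vee}$. It is tempered and factors through the Siegel Levi subgroup. So $Q$ exists, and $\pi_\fp$ is a direct summand of the induction from $Q$ of the representation with parameter $\phi_u$. We conclude by Frobenius reciprocity.\qed

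\appendix
\section{Universal norms}\label{app}

Let $K/\QQ_p$ be finite and let $K_\infty=\bigcup K_r$ be a ramified $\ZZ_p$-extension, with group $\Gamma$. Put $\Lambda=\ZZ_p[[\Gamma]]$ and $\mathcal H=G_{K_\infty}$. For the cyclotomic extension, the result below is due to Perrin-Riou \cite{PR} and Berger \cite{Be05}; see also \cite{Be26}. Ponsinet \cite{Po} treats perfectoid extensions under a restriction on the weights. We need anticyclotomic extensions and all weights, so we include a proof. It follows Ponsinet in its use of the Fargues--Fontaine curve.

\begin{theorem}\label{norms}
Let $T$ be a lattice in a de Rham representation $M$ of $G_K$. Let $x=(x_r)\in\rH^1_\Iw(K,T)$, with every $x_r$ in $\rH^1_g$. Then the image of $x$ in $\rH^1_\Iw(K,M/M^+)$ is $\Lambda$-torsion. In particular, if $\rH^0(K,M/M^+)=0$, then $x_0$ lies in the image of $\rH^1(K,M^+)$.
\end{theorem}

\begin{remark}\label{torsion}
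Let $\gamma$ generate $\Gamma$. For any representation $M$, over a local or global field, the kernel of $\gamma-1$ on $\rH^1_\Iw(M)$ is $\rH^0(M)$. If this vanishes, $\gamma-1$ is invertible on the torsion submodule, so torsion elements have zero bottom class. This gives the last assertion.
\end{remark}

For the first assertion we may replace $K$ by a finite extension, and so assume that $K_\infty/K$ is totally ramified. Put $\BB_j=\BB_\dR^+/\mathrm{Fil}^j$, normed so that the unit ball is the image of $\mathbf A_{\inf}\otimes\OO_K$. We write $\lesssim$ and $\asymp$ for inequalities up to constants independent of $r\gg0$.

Put $\gamma_r=\gamma^{p^r}$, and let $Y_r$ be the kernel of the trace $K_r\to K_{r-1}$. We use the following results of Tate \cite[\S3]{Ta}.
\begin{itemize}
\item The different of $K_r/K$ has valuation $r+\mathrm{const}+O(p^{-r})$.
\item $\widehat K_\infty$ is the completed direct sum of $K$ and the $Y_r$.
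\item On the completed sum of the $Y_s$ with $s>r$, the operator $\gamma_r-1$ has an inverse of norm $\lesssim1$.
\item $\rH^1(\mathcal H,\mathbb C_p(i))=0$ for all $i$, and $\rH^0(K,\mathbb C_p(i))=\rH^1(K,\mathbb C_p(i))=0$ for $i\neq0$. The space $\rH^1(K,\mathbb C_p)$ is a $K$-line, spanned by any ramified homomorphism $G_K\to\ZZ_p$.
\end{itemize}

Let $l\colon G_K\to\ZZ_p$ cut out $K_\infty$. By the last point, there are $\alpha\in K^\times$ and $y\in\BB_j$ with $(g-1)y=\alpha l(g)-\log\chi_{\mathrm{cyc}}(g)$. After subtracting an algebraic number from $y$ and enlarging $K$, we may exponentiate this identity. Multiplying Fontaine's period by $\exp y$, we get a generator $t\in\BB_j^{\mathcal H}$ of $\mathrm{Fil}^1$ with
\[
\gamma_rt=a_rt,\qquad a_r\in\OO_K^\times,\qquad|a_r-1|\asymp p^{-r}.
\]
We make this enlargement once, for $j$ at least the largest weight of $M^*(1)$. The $t$-adic graded pieces of $\BB=\BB_j^{\mathcal H}$ are then the spaces $\widehat K_\infty t^i$.

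\begin{lemma}\label{compact}
A bounded linear map $\Psi$ from $\BB$ to a Banach space which kills $K_\infty$ is compact on $t^{j-1}\BB$.
\end{lemma}
\begin{proof}
If $j=1$ then $\Psi=0$, so let $j\geq2$. Put $Y_r[t]=\bigoplus_{i<j}Y_rt^i\subset\BB$.

\smallskip
\textit{Step 1.} Every $f\in Y_r$ has a lift to $Y_r[t]$ of norm $\lesssim|f|$. To see this, let $\nu(X)=1+X+\dots+X^{p-1}$. The operator $P=\prod_{i<j}\nu(a_{r-1}^{-i}\gamma_{r-1})$ has norm at most $1$ and kills $Y_r[t]$. On each graded piece it is within $O(p^{-r})$ of $\nu(\gamma_{r-1})^j$. So it has an inverse of norm $\lesssim1$ on the complement of $Y_r$ in that piece.

Suppose inductively that $f$ has a lift $b_0+t^iw$ of norm $\lesssim|f|$, with $b_0\in Y_r[t]$. We may assume that the reduction $\bar w$ lies in the complement of $Y_r$. Applying $P$ gives $|\bar w|\lesssim|f|$. Subtracting a bounded lift of $t^i\bar w$ increases $i$, as required. Using an orthogonal basis, we obtain a $K$-linear section $s\colon Y_r\to Y_r[t]$ of norm $\lesssim1$.

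\smallskip
\textit{Step 2.} Write $s(f)\equiv f+d(f)t$ modulo $t^2$, and put $D=(a_r-1)d$. We claim that $|Df|\asymp|f|$; compare \cite{Be23}. The upper bound holds because $(\gamma_r-1)s(f)\equiv tDf$.

For the lower bound, let $u$ be a uniformiser of $K_r$, with minimal polynomial $m$ over $K$. Write $f=g(u)$ with $g=\sum_{i<p^r}g_iX^i\in K[X]$. The element $m([u^\flat])$ generates the kernel of $\mathbf A_{\inf}\otimes\OO_K\to\OO_{\mathbb C_p}$. In $\BB_2$, Taylor's formula gives
\[
g([u^\flat])-f=\frac{g'(u)}{m'(u)}\,m([u^\flat]).
\]
Both $g([u^\flat])$ and $s(f)$ have norm $\lesssim|f|$, and $|m'(u)|\asymp p^{-r}$. Hence $|g'(u)|\lesssim\max(|Df|,p^{-r}|f|)$.

The estimate for the different shows that $w=\gamma_{r-1}(u)/u$ satisfies $|w-1|\leq\theta$ for a constant $\theta<1$. So $|w^i-1|\lesssim|i|$ for all $i$. As $f$ has trace zero and the $u^i$ are orthogonal,
\[
|f|\lesssim|(\gamma_{r-1}-1)f|\lesssim\max_i|ig_i|\lesssim|g'(u)|.
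\]
The claim follows. In particular, $D$ is an automorphism of $Y_r$ with inverse of norm $\lesssim1$.

\smallskip
\textit{Step 3.} Use the coordinates $(f_i)\mapsto\sum t^is(f_i)$ on $Y_r[t]$, which preserve norms up to constants. Up to an error $O(p^{-r})$, the operator $\gamma_r-1$ is bounded and strictly triangular, with $D$ next to the diagonal. The operator $R=\prod_{i=1}^{j-1}(\gamma_r-a_r^i)$ maps $Y_r[t]$ into $Y_r\subset K_\infty$, and is within $O(p^{-r})$ of $(\gamma_r-1)^{j-1}$. Therefore
\[
\|Rs(f)-t^{j-1}D^{j-1}f\|\lesssim p^{-r}|f|.
\]
So $\Psi$ has norm $\lesssim p^{-r}$ on $t^{j-1}Y_r$. Its restriction to $t^{j-1}\widehat K_\infty$ is thus a limit of operators of finite rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norms}]
We may take coefficients in $\QQ_p$ and assume that $M^+=0$. Then $M'=M^*(1)$ has no non-zero quotient with all weights $\leq0$. Let $\mathbf t$ be the image of $\BB_\dR^+\otimes_K\mathbf D_\dR(M')$ in $(\BB_\dR/\BB_\dR^+)\otimes M'$. A basis adapted to the Hodge filtration identifies $\mathbf t$ with the sum of the $\BB_j$ over the weights $j\geq1$ of $M'$. Let $\mathbf s\subset\mathbf t$ be the submodule killed by $\mathrm{Fil}^1$. The fundamental exact sequence gives a map $\partial\colon\mathbf t^{\mathcal H}\to\rH^1(\mathcal H,M')$. By the open mapping theorem, $\partial$ sends a neighbourhood of zero to integral classes.

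We claim that $\partial$ is surjective on $\mathbf s^{\mathcal H}$. On the Fargues--Fontaine curve $X$, let $\mathcal E$ be the vector bundle obtained by enlarging $M'\otimes\OO_X$ by $\mathbf s$ at the point at infinity. Its slopes are $\geq0$. Its slope zero quotient is $M''\otimes\OO_X$, where $M''$ is a quotient of $M'$ such that $\mathbf s(M')\to\mathbf s(M'')$ is zero. This map is surjective, since exact sequences of filtered vector spaces split. So the weights of $M''$ are $\leq0$, and $M''=0$.

As $\widehat K_\infty$ is perfectoid, the Harder--Narasimhan filtration of any $\mathcal H$-equivariant bundle splits equivariantly (\cite[\S\S9.3--9.4]{FF}; see also \cite{Po}). Applied to extensions of $\OO_X$ by $\mathcal E$, this gives $\rH^1(\mathcal H,\rH^0(X,\mathcal E))=0$. The claim follows from the exact sequence $0\to M'\to\rH^0(X,\mathcal E)\to\mathbf s\to0$.

Local duality pairs $\rH^1_\Iw(K,T)$ with $\rH^1(\mathcal H,M')$, and every continuous linear form on $\rH^1_\Iw(K,T)$ arises in this way. Define a bounded map
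\[
\Psi\colon\mathbf t^{\mathcal H}\to C(\Gamma,\QQ_p),\qquad\Psi(y)(g)=\langle gx,\partial y\rangle .
\]
It kills $K_\infty\otimes\mathbf D_\dR(M')$, because $\rH^1_g$ is orthogonal to the image of the Bloch--Kato exponential \cite[Proposition 3.8]{BK}. By Lemma \ref{compact}, $\Psi$ is compact on $\mathbf s^{\mathcal H}$.

Suppose that $x$ is not torsion. Then some $\Lambda$-linear map $\rH^1_\Iw(K,T)\to\Lambda$ sends $x$ to an element $a\neq0$. By Weierstrass division, every continuous $\QQ_p$-valued linear form on $a\Lambda$ extends to $\Lambda$. Together with the claim, this shows that $\Psi$ maps $\mathbf s^{\mathcal H}$ onto $C(\Gamma,\QQ_p)$. But a compact operator cannot surject onto an infinite-dimensional Banach space.
\end{proof}

\end{document}
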